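\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\IN}{\mathrm{IN}}
\newcommand{\IT}{\mathrm{IT}}
\newcommand{\IE}{\mathrm{IE}}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diam}{diam}

\title[Independence tuples of graph maps]{Independence tuples of graph maps of
arbitrary entropy, and a characterization of graphs among Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Liang and Oprocha proved that for a graph map with zero topological entropy,
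non-diagonal IN-pairs, IT-pairs and NS-pairs coincide. We remove the entropy
hypothesis and treat tuples of all lengths. For every continuous graph map, every
IN-tuple is an IT-tuple. A tuple of at least two distinct points is an IN-tuple if and
only if it is a horseshoe tuple or an NS-pair, and this can be tested on independence
sets of one finite size that does not depend on the map. Conversely, every Peano
continuum that is not a graph carries a map whose orbits all converge to one fixed point
and whose maximal pattern entropy is any prescribed element of
$\{\log2,\log3,\dots,\infty\}$. Hence graphs are exactly the Peano continua on which
IN-pairs and IT-pairs coincide for all maps.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a continuous self-map of a compact metric space $(X,d)$. A set
$T\subset\N_0$ is an \emph{independence set} for a tuple $(U_1,\dots,U_k)$ of subsets of
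$X$ if $\bigcap_{t\in T'}f^{-t}(U_{\sigma(t)})\ne\emptyset$ for every nonempty finite
$T'\subset T$ and every $\sigma\colon T'\to\{1,\dots,k\}$. Following Kerr and Li
\cite{KL}, a tuple $(x_1,\dots,x_k)$ is an \emph{IN-tuple} if every tuple
$(U_1,\dots,U_k)$ of neighbourhoods of its entries has arbitrarily large finite
independence sets. It is an \emph{IT-tuple} if every such tuple of neighbourhoods has an
infinite independence set, and an \emph{IE-tuple} if every such tuple has an
independence set of positive density. These properties depend only on the set of
entries. The corresponding sets of $k$-tuples satisfy
$\IE_k(f)\subset\IT_k(f)\subset\IN_k(f)$.

The map $f$ has zero entropy, is tame, or is null exactly when it has no non-diagonal
IE-pair, IT-pair, or IN-pair, respectively \cite{KL}. The \emph{maximal pattern entropy}
$h^*(f)$ is the supremum of the topological sequence entropies of $f$. By \cite{HY,KL}
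(see also \cite{SYZ}),
\begin{equation}\label{eq:hstar}
h^*(f)=\sup\{\log k:\ f\text{ has an IN-tuple of $k$ distinct points}\}.
\end{equation}

A \emph{graph} is a non-degenerate continuum that is a finite union of arcs meeting only
at end points. A \emph{Peano continuum} is a locally connected metric continuum, here
always non-degenerate. All maps are continuous. We write
$\Orb(A)=\bigcup_{n\ge0}f^n(A)$, and $\omega(f)$ for the union of all $\omega$-limit sets
$\omega_f(z)$. A subgraph $J$ is \emph{periodic with period $p$} if
$J,f(J),\dots,f^{p-1}(J)$ are pairwise disjoint and $f^p(J)=J$. As in \cite{LLO},
distinct points $x,y$ form an \emph{NS-pair} of a graph map $f$ if $x,y\in\omega(f)$ and
$x,y\in\bigcap_mJ_m$ for some periodic subgraphs $J_1\supset J_2\supset\cdots$ whose
periods tend to infinity.

\subsection*{Previously known results}
Li, Oprocha, Yang and Zeng \cite[Theorem 1.5]{LOYZ} proved that a graph map is null if
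and only if it is tame, if and only if it has no Li--Yorke pair. So a graph map that has
a non-diagonal IN-pair has \emph{some} non-diagonal IT-pair. They asked whether the two
kinds of pairs coincide when the entropy is zero. This had been proved by J.~Li \cite{Li}
for the interval, and was then proved by Yang \cite{Yang} for the circle. The strongest
result we know is that of Li, Liang and Oprocha \cite{LLO}:
\emph{for a graph map with zero topological entropy, a non-diagonal pair is an IN-pair if
and only if it is an IT-pair, if and only if it is an NS-pair.} We know of no
identification of IN-pairs with IT-pairs for arbitrary maps of positive entropy, even on
the interval.

Let $S(X)$ be the set of values of $h^*$ on all self-maps of $X$. Tan \cite{Tan} proved
that $S(G)=\{0,\log2,\infty\}$ for every graph $G$. Tan, Ye and Zhang \cite{TYZ} proved
that $S(X)=\{0,\log 2,\log3,\dots,\infty\}$ for some dendrites, and hence for all
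compacta containing them. Snoha, Ye and Zhang \cite[\S1.1]{SYZ} note that $S(X)$ was
known only for some dendrites.

\subsection*{New results}
Call $(x_1,\dots,x_k)$ a \emph{horseshoe tuple} if for all neighbourhoods $U_i$ of $x_i$
there are arcs $A_i\subset U_i$ and $n\ge1$ such that
$f^n(A_i)\supset A_1\cup\dots\cup A_k$ for every $i$. The arithmetic progression $n\N_0$
is then an independence set for $(U_1,\dots,U_k)$, so horseshoe tuples are IE-tuples.

Give a graph $G$ a path metric. For $x\in G$ and small $\eps>0$, the punctured ball
$B(x,\eps)\setminus\{x\}$ is a disjoint union of finitely many open arcs. Their number is
the \emph{valence} of $x$. A \emph{side} $s$ at $x$ is a choice of one of these
directions, and $W_s(\eps)$ denotes the corresponding open arc. Note that
$x\notin W_s(\eps)$. We call sides $s_1,\dots,s_k$ \emph{linked} if for every small
$\eps>0$ there is $n\ge1$ such that
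\begin{equation}\label{eq:link}
f^n(W_{s_i}(\eps))\cap W_{s_j}(\eps)\ne\emptyset\qquad\text{for all }i,j\in\{1,\dots,k\}.
\end{equation}

\begin{mthm}\label{A}
For all $k\ge2$ and $\nu\ge1$ there is an integer $N(k,\nu)$ with the following property.
Let $f\colon G\to G$ be any graph map and let $x_1,\dots,x_k$ be distinct points of
valence at most $\nu$. Then the following are equivalent:
\begin{enumerate}
\item $(x_1,\dots,x_k)$ is an IT-tuple;
\item $(x_1,\dots,x_k)$ is an IN-tuple;
\item every tuple of neighbourhoods of $x_1,\dots,x_k$ has an independence set of
cardinality $N(k,\nu)$;
\item there are linked sides $s_1,\dots,s_k$ at $x_1,\dots,x_k$;
\item $(x_1,\dots,x_k)$ is a horseshoe tuple, or $k=2$ and $(x_1,x_2)$ is an NS-pair.
\end{enumerate}
\end{mthm}

\begin{mcor}\label{B}
Let $f$ be any graph map. Then $\IN_k(f)=\IT_k(f)$ for every $k\ge1$. A non-diagonal pair
is an IN-pair if and only if it is an IE-pair or an NS-pair. Every IN-tuple with at least
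three distinct entries is an IE-tuple.
\end{mcor}

When the entropy is zero there are no non-diagonal IE-pairs, and we recover the theorem
of \cite{LLO}. Our proof uses neither that theorem nor its interval case. The number
three in Corollary~\ref{B} cannot be lowered, because Li--Yorke chaotic interval maps of
zero entropy exist \cite{Sm} and have non-diagonal IN-pairs.

The next results show that no further Peano continuum can be added to the class of
graphs, even if only maps of zero entropy are considered.

\begin{mthm}\label{C}
Let $X$ be a Peano continuum that is not a graph, and let
$\kappa\in\{2,3,\dots\}\cup\{\infty\}$. There are a map $F\colon X\to X$ and a fixed
point $c$ such that $F^n(z)\to c$ for every $z\in X$, and $h^*(F)=\log\kappa$.
\end{mthm}

\begin{mcor}\label{D}
For a Peano continuum $X$ the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ is a graph;
\item[(b)] $\IN_k(f)=\IT_k(f)$ for every self-map $f$ of $X$ and every $k$;
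\item[(c)] for every self-map of $X$ with zero entropy, every non-diagonal IN-pair is an
IT-pair;
\item[(d)] every tame self-map of $X$ is null;
\item[(e)] every self-map of $X$ without Li--Yorke pairs is null.
\end{enumerate}
If $X$ is not a graph, then $S(X)=\{0,\log2,\log3,\dots,\infty\}$.
\end{mcor}

Together with Tan's theorem, this determines $S(X)$ for every Peano continuum, and in
particular for every dendrite.

The use of one-sided neighbourhoods and of the closures of their orbits goes back to
Sharkovsky and Blokh; see \cite{Bl}. Conditions (3) and (4) are analogues for tuples of
the description of $\omega(f)$ by Mai and Sun \cite{MS}. Producing sequence entropy by
following a homoclinic orbit with prescribed return times, as we do for Theorem~\ref{C},
is in the spirit of \cite{YZ,TYZ,SYZ}.

\section{Preliminaries}

Until Section~\ref{sec:peano}, $f\colon G\to G$ is a graph map. We fix a decomposition of
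$G$ into finitely many edges and vertices. Interiors and boundaries of subsets of $G$ are
taken in $G$. A set $C$, not necessarily closed, is \emph{invariant} if $f(C)\subset C$.

A connected set meets each open edge in a union of at most two intervals. Hence there is
an integer $b=b(G)\ge1$ such that
\begin{equation}\label{eq:b}
\text{a subset of $G$ with at most $q$ components has at most $bq$ boundary points.}
\end{equation}
A set $C$ \emph{contains} the side $s$ if $W_s(\eps)\subset C$ for some $\eps$. It
\emph{approaches} $s$ if it meets $W_s(\eps)$ for every $\eps$. If $\partial C$ is
finite, then the connected set $W_s(\eps)$ misses $\partial C$ for small $\eps$.
Therefore
\begin{equation}\label{eq:side}
\text{a set with finitely many components contains every side that it approaches.}
\end{equation}

\begin{lem}\label{lem:orbit}
Let $V$ be connected and $f^n(V)\cap V\ne\emptyset$, where $n\ge1$. Then $\Orb(V)$ has at
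most $n$ components. The components of $\overline{\Orb(V)}$ can be numbered
$C_0,\dots,C_{p-1}$ so that $V\subset C_0$ and $f(C_r)\subset C_{r+1\bmod p}$.
\end{lem}

\begin{proof}
The set $\Orb(V)$ is the union of the connected sets $\bigcup_{i\ge0}f^{r+in}(V)$,
$0\le r<n$. Let $C_r$ be the component of $\overline{\Orb(V)}$ containing $f^r(V)$. Every
component occurs in this sequence, $f(C_r)\subset C_{r+1}$, and $C_n=C_0$. Take for $p$
the least positive integer with $C_p=C_0$.
\end{proof}

The next lemma is standard and holds on any compact metric space.

\begin{lem}\label{lem:cover}
Let $A^m_1,\dots,A^m_k$ be nonempty compact sets, where $m$ runs over $\N_0$ or over a
finite initial segment of $\N_0$. Suppose that for each $m\ge1$ there is $n_m\ge1$ with
$f^{n_m}(A_i^{m-1})\supset A_j^m$ for all $i,j$. Put $t_0=0$ and $t_m=n_1+\dots+n_m$.
Then for every sequence $\sigma$ with values in $\{1,\dots,k\}$ there is $z$ with
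$f^{t_m}(z)\in A^m_{\sigma(m)}$ for all $m$.
\end{lem}

\begin{proof}
For finitely many $m$, choose preimages successively, starting from the last set. The
general case follows by compactness.
\end{proof}

The proof of Theorem~\ref{A} uses two published dynamical results. The first is
\cite[Theorem 2]{Bl}, in the form given in \cite[Section 2]{RS}.

\begin{thm}[Blokh]\label{thm:blokh}
Let $P\subset G$ be an invariant finite union of subgraphs. Suppose that
\[
E(P,f)=\{y\in P:\ \overline{\Orb(V)}=P\text{ for every neighbourhood $V$ of $y$ in }P\}
\]
is infinite. Then there are a finite union of graphs $Y$, a transitive map
$g\colon Y\to Y$, and a continuous surjection $\varphi\colon P\to Y$ with connected
fibres such that $\varphi\circ f=g\circ\varphi$ on $P$.
\end{thm}

The second is also due to Blokh in the case of graphs. We quote it as a special case of
\cite[Theorem C]{DSS}, which covers all compact metric spaces with a free interval.

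\begin{thm}\label{thm:dss}
Let $g$ be a transitive map of a finite union of graphs $Y$. Then one of the following
holds.
\begin{enumerate}
\item[(R)] $Y$ is a disjoint union of $q$ circles cyclically permuted by $g$, and on each
of them $g^q$ is conjugate to an irrational rotation.
\item[(M)] $Y=D_0\cup\dots\cup D_{q-1}$, where each $D_a$ is closed with nonempty
interior in $Y$, $g(D_a)\subset D_{a+1\bmod q}$, and $g^q|_{D_a}$ is topologically
mixing.
\end{enumerate}
\end{thm}

\section{From finite independence sets to linked sides}

Put $L=(\nu+1)^k+1$. By Ramsey's theorem there is $N=N(k,\nu)$ such that, whenever the
two-element subsets of an $N$-element set are coloured with $2^{k^2(\nu+1)^2}$ colours,
some $kL$-element subset has all its two-element subsets of one colour.

\begin{prop}\label{prop:ramsey}
With this choice of $N(k,\nu)$, condition \textup{(3)} of Theorem~\ref{A} implies
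\textup{(4)}.
\end{prop}

\begin{proof}
Take $\eps$ so small that the balls $U_i=B(x_i,\eps)$ are pairwise disjoint stars. Divide
$U_i$ into at most $\nu+1$ \emph{cells}: the singleton $\{x_i\}$ and the arcs $W_s(\eps)$
for the sides $s$ at $x_i$. Let $T$ be an independence set for $(U_1,\dots,U_k)$ of
cardinality $N$. Colour a pair $t<t'$ from $T$ by the set of all ordered pairs $(Z,Z')$
of cells with $f^{t'-t}(Z)\cap Z'\neq\emptyset$. Let $T'\subset T$ have $kL$ elements,
with all pairs of the same colour $R$.

Split $T'$ into $L$ consecutive blocks of $k$ elements. By independence, some orbit lies
in $U_i$ at the $i$-th time of every block, for all $i$. In each block this orbit
determines a list of cells $(Z_1,\dots,Z_k)$ with $Z_i\subset U_i$. Two blocks have the
same list. Comparing the $i$-th time of the earlier block with the $j$-th time of the
later one gives $(Z_i,Z_j)\in R$ for all $i,j$. Thus, for any $t<t'$ in $T'$, the single
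number $n=t'-t$ satisfies $f^n(Z_i)\cap Z_j\neq\emptyset$ for all $i,j$.

No $Z_i$ is a singleton, because $f^n(Z_i)$ meets the disjoint sets $Z_1$ and $Z_2$. So
\eqref{eq:link} holds for some choice of sides. One of the finitely many choices occurs
for arbitrarily small $\eps$, and these sides are linked.
\end{proof}

\section{Nested periodic subgraphs}

In this section $J_1\supset J_2\supset\cdots$ are periodic subgraphs with strictly
increasing periods $p_m$. Then $p_m$ divides $p_{m+1}$. We assume nothing about the
entropy or about the ratios $p_{m+1}/p_m$. Call the sets $f^i(J_m)$ the \emph{pieces of
level $m$}, and put
\[
K=\bigcap_mJ_m,\qquad Q=\bigcap_m\Orb(J_m).
\]
The components of $Q$ are the intersections of nested sequences of pieces, one of each
level. Every piece contains at least two pieces of the next level, and hence uncountably
many components of $Q$. The map $f$ sends each component of $Q$ onto a component. This
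defines a permutation of the set of components, and it has no finite orbit because
$p_m\to\infty$. In particular the sets $f^r(K)$, $r\geq0$, are pairwise disjoint.

Call a side $s$ \emph{recurrent} if for every $\eps$ there is $n\ge1$ with
$f^n(W_s(\eps))\cap W_s(\eps)\ne\emptyset$.

\begin{lem}\label{lem:sol}
Let $s$ be a recurrent side at a point $x\in K$.
\begin{enumerate}
\item[(a)] Every $J_m$ contains $s$.
\item[(b)] For every $\eps$ there is $m_0$ such that, for each $m\ge m_0$,
\[
f^n(W_s(\eps))\supset f^{n+p_m}(J_{m+1})\qquad\text{for all sufficiently large }n.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The orbit of $x$ is infinite and $\partial\Orb(J_m)$ is finite, so
$f^r(x)\in\Int\Orb(J_m)$ for some $r$. For small $\delta$ we have
$f^r(W_s(\delta))\subset\Orb(J_m)$. Since $x$ is not periodic, for small $\delta$ we also
have $f^n(W_s(\delta))\cap W_s(\delta)=\emptyset$ for $1\le n<r$. Recurrence now shows
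that $\Orb(J_m)$ approaches $s$, so it contains $s$ by \eqref{eq:side}. Its component
containing $x$ is $J_m$, so $J_m$ contains $s$.

(b) Choose $l$ such that $p_l$ exceeds the number of vertices. Then some piece $I$ of
level $l$ is an arc inside an open edge. By (a) we may decrease $\eps$ so that
$V=W_s(\eps)\cup\{x\}\subset J_l$.

We first show that
\begin{equation}\label{eq:two}
f^r(y)\in Q\setminus f^r(K)\quad\text{for some $y\in V$ and some }r\ge0.
\end{equation}
Suppose not. Choose $n\geq1$ with $f^n(V)\cap V\ne\emptyset$. The set
$H=\bigcup_{i\ge0}f^{in}(V)$ is connected, and the components of $Q$ that it meets are
exactly the sets $f^{in}(K)$, $i\ge0$. As $\partial H$ is finite, one of them misses
$\partial H$ and so lies in $\Int H$. By compactness a whole piece lies in $\Int H$. Then
$H$ meets uncountably many components of $Q$. This contradiction proves \eqref{eq:two}.

Choose $m_0\ge l$ so that $f^r(x)$ and $f^r(y)$ lie in different pieces of level $m_0$,
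and let $m\ge m_0$. Take $n_0\ge r$ with $f^{n_0}(J_l)=I$. The points $f^{n_0}(x)$ and
$f^{n_0}(y)$ lie in different pieces $C,C'\subset I$ of level $m$, respectively. Orient
$I$ so that $C$ is to the left of $C'$. For every $n\in n_0+p_m\N_0$, the set $f^n(V)$ is
a subinterval of $I$ that meets both $C'$ and $f^n(J_{m+1})\subset C$.

As $n$ runs through this progression, $f^n(J_{m+1})$ runs through all pieces of level
$m+1$ in $C$. Choose $n_1$ in the progression for which it is the leftmost one. Then the
interval $f^{n_1}(V)$ contains all the other pieces of level $m+1$ in $C$. In particular
it contains $f^{n_1+p_m}(J_{m+1})$. This piece does not contain $f^{n_1}(x)$, so it lies
in $f^{n_1}(W_s(\eps))$. Applying $f^{n-n_1}$ gives the assertion for all $n\ge n_1$.
\end{proof}

The shift $p_m$ in (b) does not depend on the side. This allows us to treat several sides
with the same iterate.

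\begin{prop}\label{prop:sol}
A point of $K$ belongs to $\omega(f)$ if and only if it has a recurrent side. The set
$K\cap\omega(f)$ has at most two points, and every tuple of its points is an IT-tuple.
\end{prop}

\begin{proof}
Let $s_1,\dots,s_k$ be recurrent sides at points $x_1,\dots,x_k\in K$, where $k\geq1$.
Given $\eps$, apply Lemma~\ref{lem:sol}(b) to all these sides with one large $m$ and one
large $n\equiv-p_m\pmod{p_{m+1}}$. This gives $f^n(W_{s_i}(\eps))\supset J_{m+1}$ for all
$i$. By Lemma~\ref{lem:sol}(a) there is $0<\delta<\eps/2$ such that
\[
f^n\bigl(\overline{W_{s_i}(\eps)}\bigr)\supset\overline{W_{s_j}(\delta)}
\qquad\text{for all }i,j.
\]
Start with an arbitrarily small $\eps_0$ and repeat this step. We obtain
$\eps_r\downarrow0$ such that Lemma~\ref{lem:cover} applies to the sets
$A_i^r=\overline{W_{s_i}(\eps_r)}$. Hence $(x_1,\dots,x_k)$ is an IT-tuple. Taking
$\sigma$ constantly equal to $i$ shows that $x_i\in\omega(f)$.

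Conversely, let $x\in K\cap\omega_f(z)$. Since $x$ is not periodic, the points $f^n(z)$
are distinct. So infinitely many of them lie in every $W_s(\eps)$, for some side $s$ at
$x$. This side is recurrent. By Lemma~\ref{lem:sol}(a) the orbit of $z$ enters every
$J_m$, so $\omega_f(z)\subset Q$.

It remains to count such points $x$. The components of $Q$ that are mapped onto $K$ by
$f,f^2,\dots$ are pairwise disjoint. Fix $r$ such that the component $K'$ with
$f^r(K')=K$ contains no vertex. Then $\partial K'$ has at most two points. An orbit
visits $K'$ at most once, so $\omega(f)\cap\Int K'=\emptyset$. For $x$ and $z$ as above
we have $f^r(\omega_f(z))=\omega_f(z)\subset Q$, so $x=f^r(x')$ for some
$x'\in K'\cap\omega_f(z)$. Therefore $K\cap\omega(f)\subset f^r(\partial K')$.
\end{proof}

\section{The structure of linked sides}

\begin{prop}\label{prop:main}
Let $s_1,\dots,s_k$ be linked sides at distinct points $x_1,\dots,x_k$, where $k\ge2$.
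Then $(x_1,\dots,x_k)$ is a horseshoe tuple, or $k=2$ and $(x_1,x_2)$ is an NS-pair.
\end{prop}

\begin{proof}
Write $W_i(\eps)=W_{s_i}(\eps)$. All radii are so small that these arcs are pairwise
disjoint. Call $n$ as in \eqref{eq:link} a \emph{linking time} for $\eps$. For fixed $n$
we have $\diam f^n(W_1(\eps))\to0$ as $\eps\to0$. Since $x_1\neq x_2$, linking times tend
to infinity as $\eps\to0$. A linking time for one radius is also one for every larger
radius, so every $\eps$ has arbitrarily large linking times.

Each $s_i$ is recurrent. By Lemma~\ref{lem:orbit}, each $\Orb(W_i(\eps))$ has finitely
many components. Put
\[
M_\eps=\overline{\Orb(W_1(\eps))},\qquad P=\bigcap_{\eps}M_\eps .
\]
We use the following observation repeatedly.
\begin{itemize}
\item[$(\dagger)$] If an invariant set $C$ with finitely many components approaches one of
the sides $s_i$, then it contains all of them, $P\subset\overline C$, and $P\setminus C$
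is finite.
\end{itemize}
Indeed, $C$ contains $s_i$ by \eqref{eq:side}. By invariance and \eqref{eq:link} it
approaches every $s_j$, and so contains every $s_j$. Then
$P\subset M_\eps\subset\overline C$ for small $\eps$, and
$P\setminus C\subset\partial C$.

\medskip\noindent\emph{Step 1. The case of unbounded periods.}
Let $C_0(\eps),\dots,C_{p(\eps)-1}(\eps)$ be the components of $M_\eps$, numbered as in
Lemma~\ref{lem:orbit}. By $(\dagger)$, $M_\eps$ contains all $W_j(\delta)$ for small
$\delta$. For a linking time $n$ for $\delta$, its connected subset $f^n(W_1(\delta))$
meets all these arcs. Hence $x_1,\dots,x_k\in C_0(\eps)$. Since linking times are
arbitrarily large, each closed set $f^r(M_\eps)$ approaches every $s_j$, and so contains
every $x_j$. Consequently
\[
J_\eps=C_0(\eps)\cap\bigcap_{r\ge0}f^r(M_\eps)=\bigcap_{r\ge0}f^{rp(\eps)}(C_0(\eps))
\]
is a continuum containing $x_1,\dots,x_k$. It is a periodic subgraph with period
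$p(\eps)$. For $\delta<\eps$ we have $J_\delta\subset J_\eps$, so $p(\eps)$ divides
$p(\delta)$.

If $p(\eps)$ is unbounded, apply Proposition~\ref{prop:sol} to a sequence of the
$J_\eps$ with strictly increasing periods. It shows that all $x_j$ lie in $\omega(f)$ and
that $k=2$. Thus $(x_1,x_2)$ is an NS-pair.

From now on suppose that $p(\eps)=p$ for all small $\eps$. Then $P$ has the $p$
components $\bigcap_\eps C_r(\eps)$, and $f$ maps each of them into the next one,
cyclically. We show that $(x_1,\dots,x_k)$ is a horseshoe tuple.

\medskip\noindent\emph{Step 2. The linking orbits accumulate on an infinite set.}
Let $\Lambda_\eps$ be the set of points $y\in\Orb(W_1(\eps))$ such that $\Orb(y)$ meets
$W_1(\eps)\cup W_2(\eps)$. Put $\Lambda=\bigcap_\eps\overline{\Lambda_\eps}$. Then
$x_1,x_2\in\Lambda\subset P$. We claim that $\Lambda$ is infinite.

Suppose it is finite. Choose $\eta>0$ such that distinct points of
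$\Lambda\cup f(\Lambda)$ are more than $2\eta$ apart. Choose $0<\delta<\eta$ such that
$d(y,y')<\delta$ implies $d(f(y),f(y'))<\eta$. By compactness there is $\eps<\delta$ such
that $\Lambda_\eps$ lies in the open $\delta$-neighbourhood of $\Lambda$. Let $n$ be a
linking time for $\eps$. For $j\in\{1,2\}$ take $z\in W_1(\eps)$ with
$f^n(z)\in W_j(\eps)$. The points $z,f(z),\dots,f^n(z)$ lie in $\Lambda_\eps$. We show by
induction that
\[
f^t(x_1)\in\Lambda\quad\text{and}\quad d(f^t(z),f^t(x_1))<\delta\qquad(0\le t\le n).
\]
This is clear for $t=0$. If it holds for some $t<n$, then $f^{t+1}(z)$ is within $\eta$
of $f^{t+1}(x_1)\in f(\Lambda)$, and within $\delta$ of some point of $\Lambda$. By the
choice of $\eta$ these two points coincide, which gives the statement for $t+1$. For
$t=n$ we obtain $d(f^n(x_1),x_j)<2\eta$, and hence $f^n(x_1)=x_j$. This cannot hold for
both $j=1$ and $j=2$. So $\Lambda$ is infinite.

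We use $\Lambda$ through the following fact.
\begin{itemize}
\item[$(\ddagger)$] If $C$ is invariant with at most $q$ components, and $\overline C$
contains more than $bq$ points of $\Lambda$, then the conclusions of $(\dagger)$ hold for
$C$.
\end{itemize}
Indeed, by \eqref{eq:b} some point of $\Lambda$ lies in $\Int C$. So $C$ meets every
$\Lambda_\eps$, and by invariance it meets every $W_1(\eps)\cup W_2(\eps)$. Thus $C$
approaches $s_1$ or $s_2$.

By $(\ddagger)$, $P$ contains all the sides $s_i$. From now on radii are so small that
$W_i(\eps)\subset P$ for all $i$. The compact invariant set $f(P)$ has finitely many
components and approaches $s_1$, so $f(P)=P$ by $(\dagger)$. Thus each component of $P$
is mapped \emph{onto} the next. One component is non-degenerate, so all are. Hence $P$ is
an invariant finite union of subgraphs.

\medskip\noindent\emph{Step 3. The set $E(P,f)$ is infinite.}
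Since $x_1\notin W_1(\eps)$, it suffices to show that $E(P,f)$ meets every
$W=W_1(\eps)$. Choose $z\in W$ and $n\ge1$ with $f^n(z)\in W$. By $(\dagger)$, $\Orb(W)$
contains all but finitely many points of $\Lambda$. Every finite subset of $W$ lies in a
compact subarc of $W$. So there is a compact arc $A\subset W$, containing $z$ and
$f^n(z)$, such that $\Orb(A)$ contains more than $bn$ points of $\Lambda$. By
Lemma~\ref{lem:orbit} and $(\ddagger)$, the set $P\setminus\Orb(A)$ is finite. Therefore
\[
Z=\Orb\Bigl((P\setminus\Orb(A))\cup\bigcup_{m\ge1}
\bigl(P\setminus\Orb(W_1(\eps/m))\bigr)\Bigr)
\]
is countable and invariant. Every point of $P\setminus Z$ lies on the orbit of a point of
$A\setminus Z$. For each $m$ it also lies on the orbit of a point of
$W_1(\eps/m)\setminus Z$. Starting with any $a_1\in A\setminus Z$, we can therefore
choose $w_1,a_2,w_2,\dots$ successively, outside $Z$, so that
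\[
a_m\in A,\qquad w_m\in W_1(\eps/m),\qquad a_m\in\Orb(w_m),\qquad w_m\in\Orb(a_{m+1}).
\]

Let $y\in A$ be a cluster point of the sequence $(a_m)$, and let $V$ be a connected
neighbourhood of $y$ in $P$. Then $a_m\in V$ for infinitely many $m$. So $\Orb(V)$
contains every $w_m$, and thus approaches $s_1$. Choose $m<m'$ with $a_m,a_{m'}\in V$ and
$w_m\notin A$. The orbit of $a_{m'}$ reaches $w_m\ne a_{m'}$ and afterwards $a_m$. Hence
$f^t(V)\cap V\ne\emptyset$ for some $t\ge1$. By Lemma~\ref{lem:orbit} and $(\dagger)$ we
get $\overline{\Orb(V)}=P$. As $P$ is locally connected, $y\in E(P,f)\cap W$.

\medskip\noindent\emph{Step 4. The transitive model is not a rotation.}
Let $\varphi\colon P\to Y$ and $g$ be given by Theorem~\ref{thm:blokh}. We note that
\begin{equation}\label{eq:nonconst}
\varphi\text{ is not constant on any }W_i(\eps).
\end{equation}
Otherwise $\varphi(\Orb(W_i(\eps)))$ would be a single $g$-orbit. Since
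$P\setminus\Orb(W_i(\eps))$ is finite by $(\dagger)$, the space $Y$ would be countable.

Fix $\eps$. The fibres of $\varphi$ through the two end points of $W_1(\eps)$ are
connected, and by \eqref{eq:nonconst} they do not contain $s_1$. By \eqref{eq:side} they
miss $W_1(\delta)$ for small $\delta$. So every fibre that meets $W_1(\delta)$ misses
$\partial W_1(\eps)$ and, being connected, lies in $W_1(\eps)$. It follows that the
connected sets $I_1=\varphi(W_1(\delta))$ and $I_2=\varphi(W_2(\delta))$ are disjoint for
small $\delta$. For a linking time $n$ for $\delta$ we have
$g^n(I_i)\cap I_j\ne\emptyset$ for all $i,j\in\{1,2\}$.

Suppose that case (R) of Theorem~\ref{thm:dss} holds. Identify each circle with
$\mathbb R/\Z$ so that $g^q$ is a rotation on it. Take $\delta$ so small that $I_1$ and
$I_2$ have length less than $1/10$. The connected set $g^n(I_1)$ meets $I_1$ and $I_2$.
So these two arcs lie on the same circle, $q$ divides $n$, and $g^n$ rotates this circle
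by some $\theta$ with $|\theta|<1/10$. The arcs $I_1,I_2$ and their images then lie in an
arc of length less than $1/2$, which we regard as a real interval. By symmetry, say
$I_1<I_2$. Then $(I_1+\theta)\cap I_2\ne\emptyset$ gives $\theta>0$, while
$(I_2+\theta)\cap I_1\ne\emptyset$ gives $\theta<0$. This contradiction shows that case
(M) holds.

\medskip\noindent\emph{Step 5. All the sides lie over one mixing piece.}
Each $D_a$ is connected. Indeed, take a nonempty connected open set $U\subset D_a$. By
mixing, $U\cup\bigcup_{n\ge n_0}g^{qn}(U)$ is connected and dense in $D_a$ when $n_0$ is
large. Since $\varphi$ is a closed surjection with connected fibres, the sets
$\varphi^{-1}(D_a)$ are connected too.

These sets cover $P$. So one of them, say $\varphi^{-1}(D_0)$, approaches $s_1$ and hence
contains it. Choose radii tending to $0$, with linking times that all have the same
residue $a$ modulo $q$. By \eqref{eq:link}, $\varphi^{-1}(D_a)$ approaches every $s_j$,
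and hence contains every $s_j$. Write $D=D_a$.

\medskip\noindent\emph{Step 6. The horseshoe.}
Let $U_i$ be neighbourhoods of $x_i$. Choose $\eps$ with
$W_i(\eps)\subset U_i\cap\varphi^{-1}(D)$ for all $i$. Using \eqref{eq:nonconst} with
smaller and smaller radii, choose in each $W_i(\eps)$ a family of $2b$ pairwise disjoint
compact arcs on each of which $\varphi$ is not constant. Let $\mathcal B$ be the family
of all these $2bk$ arcs.

For $B\in\mathcal B$ put $B^*=Y\setminus\varphi(P\setminus\Int B)$. This set is open in
$Y$ and satisfies $\varphi^{-1}(B^*)\subset B$, so $B^*\subset D$. It is nonempty: the
non-degenerate continuum $\varphi(B)$ has a point outside $\varphi(\partial B)$, and the
connected fibre over that point lies in $\Int B$. Since $g^q|_D$ is mixing, there is one
$n\ge1$ such that $g^n(B^*)\cap B'^{\,*}\ne\emptyset$ for all $B,B'\in\mathcal B$. Hence
\[
f^n(B)\cap B'\ne\emptyset\qquad\text{for all }B,B'\in\mathcal B .
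\]

Write $B\to B'$ if $f^n(B)\supset B'$. If $B\not\to B'$, then $B'$ contains a boundary
point of the connected set $f^n(B)$. By \eqref{eq:b}, for each $B$ there are at most $b$
such arcs $B'$. So there are at most $2b^2k$ pairs with $B\not\to B'$. Consequently, for
each $j$, among the $2b$ arcs in $W_j(\eps)$ there is an arc $A_j$ such that
$B\not\to A_j$ for at most $bk$ arcs $B$. Since $b+bk<2bk$, for any $i,j$ there is
$B\in\mathcal B$ with $A_i\to B\to A_j$. Thus $f^{2n}(A_i)\supset A_j$ for all $i,j$, and
$(x_1,\dots,x_k)$ is a horseshoe tuple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are trivial.
Proposition~\ref{prop:ramsey} gives (3)$\Rightarrow$(4), and Proposition~\ref{prop:main}
gives (4)$\Rightarrow$(5). A horseshoe tuple is an IE-tuple by Lemma~\ref{lem:cover}. An
NS-pair is an IT-pair by Proposition~\ref{prop:sol}, applied to a subsequence of the
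$J_m$ with strictly increasing periods. This gives (5)$\Rightarrow$(1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
For tuples with at least two distinct entries, delete repetitions and apply
Theorem~\ref{A}, recalling that horseshoe tuples are IE-tuples and that IE-tuples are
IN-tuples. For a constant IN-tuple $(x,\dots,x)$ we use the known fact that, for every
graph map, the entries of an IN-pair lie in $\omega(f)$ \cite[Lemma 5.9]{LOYZ}. (This
also follows from the theorem of \cite{MS} that a point of valence $r$ lies in
$\omega(f)$ if each of its neighbourhoods contains $r+1$ points of some trajectory.) If
$x\in\omega_f(z)$, then the times at which the orbit of $z$ visits a given neighbourhood
of $x$ form an infinite independence set. So $(x,\dots,x)$ is an IT-tuple.
\end{proof}

\section{Peano continua that are not graphs}\label{sec:peano}

We construct a map on a star with infinitely many arms and then transfer it to $X$. In
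the proof of Proposition~\ref{prop:sol}, arcs near the $x_i$ covered smaller arcs near
the $x_i$, and the chain of coverings could be continued for ever. In the example, arcs
cover only arcs that are farther from the points in question. The chains can be
arbitrarily long, but each of them ends.

\subsection{A map of the infinite star}
Let $\mathcal I=\{1,\dots,\kappa\}$, or $\mathcal I=\N$ if $\kappa=\infty$. Give
$\mathcal V=\Z\times\mathcal I$ the discrete topology. Let $\Sigma$ be the one-point
compactification of $\mathcal V\times(0,\infty]$, with added point $o$, and write
$(v,0)=o$ for every $v\in\mathcal V$. Thus $\Sigma$ is a union of \emph{arms}
$\{v\}\times[0,\infty]$ joined at $o$, and every neighbourhood of $o$ contains all but
finitely many arms. A point $(n,i,t)\ne o$ has \emph{level} $n$ and \emph{height} $t$.
The point $o$ has height $0$ and no level.

Define $g\colon\Sigma\to\Sigma$ on the arm $(n,i)$ as follows, where $u=\max\{n,1\}$:
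\[
g(n,i,t)=
\begin{cases}
o, & 0\le t\le u,\\
\lambda_{n,i}(t), & u\le t\le u+\frac12,\\
\bigl(n+1,\ i,\ (u+1)(2t-2u-1)\bigr), & u+\frac12\le t\le u+1,\\
(n+1,\ i,\ t), & u+1\le t\le\infty .
\end{cases}
\]
If $n\ge\max\{2,i\}$, then $\lambda_{n,i}$ is a loop based at $o$ whose image is the
finite star
\[
\bigcup_{j\in\mathcal I,\ j\le n}\{(n+1-2^n,\,j)\}\times[0,n].
\]
Otherwise $\lambda_{n,i}$ is constantly $o$.

The map $g$ fixes $o$ and is continuous on each arm. For each $v$, the preimage of
$\{v\}\times(0,\infty]$ meets only finitely many arms. So the preimage of a compact
subset of $\Sigma\setminus\{o\}$ is a compact subset of $\Sigma\setminus\{o\}$. Hence $g$
is also continuous at $o$.

The map $g$ never increases the height. A step $w\mapsto g(w)\ne o$ given by a loop
$\lambda_{n,i}$ is called a \emph{jump of order $n$}. It starts at level $n\ge2$ and at a
height greater than $n$. It changes the level by $1-2^n$ and ends at a height at most
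$n$. Every other step that does not end at $o$ increases the level by $1$. Consequently,
\emph{the orders of the jumps along an orbit strictly decrease}.

\begin{lem}\label{lem:star}
The map $g$ has the following properties.
\begin{enumerate}
\item[(a)] Every orbit converges to $o$.
\item[(b)] For $v\in\mathcal V$ and $H\in\N$, every orbit visits $\{v\}\times(0,H]$ at
most $H+1$ times.
\item[(c)] If the points $w,w',g^T(w),g^T(w')$ are different from $o$ and all have the
same level, then $g^t(w)$ and $g^t(w')$ have the same level for each $0\le t\le T$.
\item[(d)] Put $B_{n,i}=\{(0,i)\}\times[n,n+1]$. If $i,j\in\mathcal I$ and
$n\ge\max\{3,i,j\}$, then $g^{2^n}(B_{n,i})\supset B_{n-1,j}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) An orbit makes finitely many jumps. After the last one, either it reaches $o$ or its
level tends to $+\infty$.

(b) After its first visit the orbit makes at most $H$ jumps. There is a jump between any
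two visits.

(c) Since the level returns to its initial value, $T$ is the sum of $2^n$ over the orders
$n$ of the jumps made. These orders are distinct, so the binary expansion of $T$
determines them. They occur in decreasing order. Between jumps the level increases by $1$
at each step, and a jump of order $n$ starts at level $n$. So $T$ and the initial level
determine the whole sequence of levels.

(d) Heights $t\ge n$ are preserved at the levels $0,\dots,n-1$, so
$g^n(B_{n,i})=\{(n,i)\}\times[n,n+1]$. The next image contains
$\{(n+1-2^n,j)\}\times[n-1,n]$. Heights $t\ge2$ are preserved at negative levels, so
after $2^n-n-1$ further steps this arc becomes $B_{n-1,j}$.
\end{proof}

\subsection{Transfer to a Peano continuum}
Let $X$ be a Peano continuum that is not a graph. A \emph{tree} is a graph containing no
simple closed curve. Recall that connected open subsets of a Peano continuum are arcwise
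connected \cite[Chapter VIII]{Na}.

\begin{lem}\label{lem:arcs}
There are a point $c\in X$ and arcs $\gamma_m\subset X$, $m\ge1$, with end points $c$ and
$e_m$, such that $\diam\gamma_m\to0$ and $e_m\notin\gamma_{m'}$ for $m\neq m'$.
\end{lem}

\begin{proof}
Suppose that every point of $X$ has a neighbourhood contained in some tree in $X$. Then
all points of $X$ have finite order and, by compactness, all but finitely many have order
at most $2$. A continuum with these properties is a graph \cite[Theorem 9.10]{Na}. So
there is a point $c$ with no neighbourhood contained in a tree in $X$.

We construct the arcs so that each $\Gamma_m=\gamma_1\cup\dots\cup\gamma_m$ is a tree,
starting from $\Gamma_0=\{c\}$. Given $\Gamma_m$, choose $0<r<1/(m+1)$ such that $B(c,r)$
contains none of $e_1,\dots,e_m$. Choose a connected open neighbourhood
$U\subset B(c,r)$ of $c$ so small that every point of $U\cap\Gamma_m$ is joined to $c$ by
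a possibly degenerate arc in $\Gamma_m\cap B(c,r)$. Pick
$e_{m+1}\in U\setminus\Gamma_m$. Follow an arc in $U$ from $e_{m+1}$ towards $c$ until it
first meets $\Gamma_m$, and then continue to $c$ inside $\Gamma_m\cap B(c,r)$. The
resulting arc $\gamma_{m+1}$ lies in $B(c,r)$, so it misses $e_1,\dots,e_m$. The set
$\Gamma_{m+1}$ is again a tree.
\end{proof}

Reindex these arcs as $\gamma_v$, $v\in\mathcal V$, with end points $c$ and $e_v$. The
set $R_v=\bigcup_{v'\ne v}\gamma_{v'}$ is compact and does not contain $e_v$. The balls
$O_v=B(e_v,\frac13d(e_v,R_v))$ are pairwise disjoint, and $O_v\cap R_v=\emptyset$.

Define $\iota\colon\Sigma\to X$ by mapping the arm $v$ homeomorphically onto $\gamma_v$,
in such a way that
\[
\iota(o)=c,\qquad\iota(v,\infty)=e_v,\qquad
\iota(\{v\}\times[\tfrac12,\infty])\subset O_v .
\]
This map is continuous because the diameters of the arcs tend to zero.

Let $\rho(t)$ be $0$ on $[0,\frac12]$, $2t-1$ on $[\frac12,1]$, and $t$ on $[1,\infty]$.
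By the Tietze extension theorem there are continuous functions
$h_v\colon X\to[0,\infty]$ with $h_v=0$ outside $O_v$ and $h_v(\iota(v,t))=\rho(t)$ for
all $t$. Define $\pi\colon X\to\Sigma$ by $\pi(z)=(v,h_v(z))$ for $z\in O_v$, and by
$\pi(z)=o$ outside $\bigcup_vO_v$. The preimage of an open subset of
$\{v\}\times(0,\infty]$ is open, and the preimage of $\{v\}\times[t,\infty]$ is closed
for $t>0$. Hence $\pi$ is continuous.

We have $\pi\iota(v,t)=(v,\rho(t))$, and $g$ sends all points of height at most $1$ to
$o$. Therefore $g\pi\iota=g$. Put $F=\iota g\pi\colon X\to X$. Then
\begin{equation}\label{eq:F}
F\iota=\iota g\qquad\text{and}\qquad F^n=\iota g^n\pi\quad(n\ge1).
\end{equation}
In particular, from time $1$ on, every $F$-orbit is the $\iota$-image of a $g$-orbit.

\begin{proof}[Proof of Theorem~\ref{C}]
By \eqref{eq:F} and Lemma~\ref{lem:star}(a), the point $c$ is fixed and every $F$-orbit
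converges to $c$. We compute $h^*(F)$ from \eqref{eq:hstar}.

\emph{Lower bound.} Let $k\le\kappa$ be finite, and let $U_i$ be a neighbourhood of
$e_{(0,i)}$ for $1\le i\le k$. There is $n_0\ge\max\{3,k\}$ such that
$\iota(B_{n,i})\subset U_i$ for all $n\ge n_0$ and $i\le k$. By \eqref{eq:F} and
Lemma~\ref{lem:star}(d),
\[
F^{2^n}(\iota(B_{n,i}))\supset\iota(B_{n-1,j})\qquad(n>n_0,\ \ i,j\le k).
\]
For any $r$, apply Lemma~\ref{lem:cover} to the sets $A_i^m=\iota(B_{n_0+r-m,\,i})$,
$0\le m\le r$. This gives an independence set for $(U_1,\dots,U_k)$ with $r+1$ elements.
So $(e_{(0,1)},\dots,e_{(0,k)})$ is an IN-tuple, and $h^*(F)\ge\log\kappa$.

\emph{Upper bound.} We may assume $\kappa<\infty$. Let $(y_1,\dots,y_k)$, $k\ge2$, be an
IN-tuple of distinct points.

First, each $y_j$ belongs to the closed set $\{c\}\cup\{e_v:v\in\mathcal V\}$. Otherwise
$y_j$ has a closed neighbourhood $U$ that misses this set. The compact set
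$\iota^{-1}(U)$ then lies in a finite union of sets $\{v\}\times(0,H]$ with $H\in\N$. By
\eqref{eq:F} and Lemma~\ref{lem:star}(b), the number of visits of an $F$-orbit to $U$ is
uniformly bounded. This is impossible for an entry of an IN-tuple.

Since $k\geq 2$, we may therefore assume that $y_1=e_{(a,i)}$ for some
$(a,i)\in\mathcal V$. Put
\[
U_1=\{z:h_{(a,i)}(z)>1\},\qquad
\Delta=\iota\bigl(\{a\}\times\mathcal I\times[1,\infty]\bigr).
\]
Then $U_1$ is a neighbourhood of $y_1$ with
$\iota^{-1}(U_1)=\{(a,i)\}\times(1,\infty]$, and $\Delta$ is compact. Suppose that some
$y_j$ lies outside $\Delta$, and put $U_j=X\setminus\Delta$. Take an independence set
$\{t_1<t_2<t_3\}$ for $(U_1,U_j)$ with $t_1\ge1$. By \eqref{eq:F}, the patterns
$(U_1,U_1,U_1)$ and $(U_1,U_j,U_1)$ are realized at these times by the $\iota$-images of
two $g$-orbits. Both orbits have level $a$ at times $t_1$ and $t_3$, and the first has
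level $a$ at time $t_2$. By Lemma~\ref{lem:star}(c), the second also has level $a$ at
time $t_2$. Its height at time $t_2$ is at least its height at time $t_3$, which exceeds
$1$. So its $\iota$-image lies in $\Delta$ at time $t_2$, a contradiction.

Thus every $y_j$ lies in $\Delta$. The set $\Delta$ contains neither $c$ nor any
$e_{(a',i')}$ with $a'\neq a$. So every $y_j$ is one of the $\kappa$ points $e_{(a,i')}$,
$i'\in\mathcal I$. Hence $k\le\kappa$, and $h^*(F)=\log\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
Corollary~\ref{B} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial. A tame
map has no non-diagonal IT-pair, and hence has zero entropy, so (c)$\Rightarrow$(d). The
implication (a)$\Rightarrow$(e) is part of \cite[Theorem 1.5]{LOYZ}.

Suppose that $X$ is not a graph, and let $F$ be given by Theorem~\ref{C}. All pairs of
points are asymptotic, so $F$ has no Li--Yorke pair. Every entry $y$ of an IT-tuple of
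$F$ equals $c$. Otherwise take a closed neighbourhood of $y$ that misses $c$; by
compactness, an infinite independence set would give an orbit visiting it infinitely
often. So $F$ is tame. Since $h^*(F)>0$, it is not null. Thus (d) and (e) fail. The last
assertion follows from Theorem~\ref{C}, formula \eqref{eq:hstar}, and the fact that a
constant map has $h^*=0$.
\end{proof}

\end{document}
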